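\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,esint}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[The optimal exponent for quasilinear equations]{The optimal $C^{1,\alpha}$ exponent for quasilinear elliptic equations with H\"older coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the H\"older exponent of the gradient of weak solutions to $-\dv a(x,\nabla u)=f$, where $a$ has $p$-growth and is $\sigma$-H\"older continuous in $x$, and $f\in L^q$. Below the threshold imposed by the equations with frozen coefficients, the exponent is
$$\min\Big\{\sigma,\ 1-\frac nq,\ \frac{1-n/q}{p-1}\Big\}$$
for every $1<p<\infty$, and it cannot be improved. For $p>2$ this replaces the term $\sigma/(p-1)$ in a theorem of Ara\'ujo and Zhang by $\sigma$. For the $p$-Laplacian with coefficients we prove the same estimate up to the boundary. Together with a recent theorem of Lee and Oh, this shows that $C^{p'}$ regularity holds for $\sigma$-H\"older coefficients exactly when $\sigma\ge 1/(p-1)$.
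\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the exact H\"older exponent of the gradient of weak solutions to
\begin{equation}\label{eq}
-\dv a(x,\nabla u)=f\quad\mbox{in }\Omega ,
\end{equation}
where $\Omega\subset\mathbb R^n$ is a bounded domain and $n\ge2$. We fix $1<p<\infty$. The field $a$ is continuous, is of class $C^1$ in $\xi\neq0$, and satisfies
\begin{equation}\label{struct}
\left\{
\begin{array}{c}
|a(x,\xi)|+|\partial_\xi a(x,\xi)||\xi|\le\Lambda|\xi|^{p-1},\\[0.1cm]
\langle\partial_\xi a(x,\xi)\zeta,\zeta\rangle\ge\lambda|\xi|^{p-2}|\zeta|^2,\\[0.1cm]
|a(x,\xi)-a(y,\xi)|\le L|x-y|^\sigma|\xi|^{p-1},
\end{array}\right.
\end{equation}
with $0<\lambda\le\Lambda$ and $0<\sigma<1$. For the source we assume
\begin{equation}\label{rhs}
f\in L^q(\Omega),\quad n<q\le\infty,\qquad\mbox{and we write}\quad \tau:=1-\frac nq .
\end{equation}
The main example is the $p$-Laplacian with coefficients,
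\begin{equation}\label{model}
-\dv\big(\langle A(x)\nabla u,\nabla u\rangle^{\frac{p-2}2}A(x)\nabla u\big)=f,
\end{equation}
where $A\in C^{0,\sigma}(\overline\Omega)$ is symmetric and uniformly positive definite. The choice $A=c^{2/p}I$ gives $-\dv(c(x)|\nabla u|^{p-2}\nabla u)=f$.

H\"older continuity of the gradient, with a small unspecified exponent, goes back to Ural'tseva \cite{U}, DiBenedetto \cite{DB} and Tolksdorf \cite{To}, and at the boundary to Lieberman \cite{Li}. Teixeira \cite{Te} found the rate at which solutions grow away from their critical points. Ara\'ujo and Zhang \cite[Theorem 1.1]{AZ} then obtained, for $p>2-1/n$, the local exponent
\begin{equation}\label{old}
\min\Big\{\alpha_m^-,\ \min\{\sigma,\tau\}\cdot\min\Big\{1,\frac1{p-1}\Big\}\Big\},
\end{equation}
where $\alpha_m$ is the maximal exponent for homogeneous equations with constant coefficients and $\alpha_m^-$ is any smaller number. For $p>2$ the coefficients contribute $\sigma/(p-1)$ to \eqref{old}. The same loss appears when a H\"older bound for the flux $|\nabla u|^{p-2}\nabla u$, of the kind proved in \cite{DKS,BCDS}, is converted into one for $\nabla u$. The potential estimates of Kuusi and Mingione \cite{KM1} require an exponent below $2\sigma/p$. We show that no such loss occurs.

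Three solutions of \eqref{model} near the origin show how far one can hope to go. First,
$$
u(x)=\int_0^{x_1}(1+|s|^\sigma)\,ds\quad\mbox{solves}\quad \dv\big((1+|x_1|^\sigma)^{1-p}|\nabla u|^{p-2}\nabla u\big)=0,
$$
and its gradient has exponent exactly $\sigma$. Next let $0<\nu<1$. The $p$-Laplacian of $|x|^{1+\nu}$ is a multiple of $|x|^{\nu(p-1)-1}$, which lies in $L^q$ if $\nu>\tau/(p-1)$. Finally, the $p$-Laplacian of $x_1+|x|^{1+\nu}$ is $O(|x|^{\nu-1})$, which lies in $L^q$ if $\nu>\tau$. The gradients of the last two functions have exponent exactly $\nu$. Hence no general result can give an exponent larger than
\begin{equation}\label{hat}
\widehat\alpha:=\min\Big\{\sigma,\ \tau,\ \frac{\tau}{p-1}\Big\}.
\end{equation}

The remaining restriction comes from the frozen equations
\begin{equation}\label{frozen}
\dv a(x_0,\nabla h)=0,\qquad x_0\in\Omega .
\end{equation}
We call $\gamma\in(0,1)$ \emph{admissible}, with constant $C_0$, if every Lipschitz solution of any of these equations in any ball $B_R$ satisfies
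\begin{equation}\label{adm}
\osc_{B_r}\nabla h\le C_0\Big(\frac rR\Big)^\gamma\osc_{B_R}\nabla h,\qquad 0<r\le R .
\end{equation}
Let $\alpha_a$ be the supremum of the admissible exponents.

\begin{thm}\label{main}
Let $1<p<\infty$ and let $u\in W^{1,p}(\Omega)$ be a weak solution of \eqref{eq} under \eqref{struct} and \eqref{rhs}. Then $u\in C^{1,\alpha}_{loc}(\Omega)$ with
\begin{equation}\label{new}
\alpha=\min\Big\{\alpha_a^-,\ \sigma,\ 1-\frac nq,\ \frac{1-n/q}{p-1}\Big\}.
\end{equation}
That is, $\alpha=\widehat\alpha$ if $\widehat\alpha<\alpha_a$, and otherwise $\alpha$ is any number in $(0,\alpha_a)$. For every $K\Subset\Omega$,
$$
\|\nabla u\|_{C^{0,\alpha}(K)}\le C\Big(\|\nabla u\|_{L^p(\Omega)}+\|f\|_{L^q(\Omega)}^{\frac1{p-1}}\Big),
$$
where $C$ depends only on $n,p,q,\sigma,\lambda,\Lambda,L,\alpha,\operatorname{dist}(K,\partial\Omega)$ and on an admissible pair $(\gamma,C_0)$ with $\gamma>\alpha$.
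\end{thm}

To compare $\alpha_a$ with $\alpha_m$, write the usual interior $C^{1,\gamma}$ estimate as
\begin{equation}\label{plain}
\osc_{B_r}\nabla h\le C\Big(\frac rR\Big)^\gamma\sup_{B_R}|\nabla h|,\qquad 0<r\le R .
\end{equation}
Then $\alpha_m=\alpha_m(n,p,\lambda,\Lambda)>0$ is the supremum of those $\gamma<1$ for which \eqref{plain} holds uniformly over all $x$-independent fields satisfying \eqref{struct}. Proposition \ref{compare} shows that $\alpha_a\ge\alpha_m(n,p,\lambda,\Lambda')$ for every $\Lambda'>\Lambda$. By monotonicity, $\alpha_a\ge\alpha_m$ for all but countably many values of $\Lambda$. There is no exception if, for some nondecreasing $\varpi$ with $\varpi(0+)=0$,
\begin{equation}\label{UC}
|\partial_\xi a(x,\xi+\zeta)-\partial_\xi a(x,\xi)|\le\varpi\big(|\zeta|/|\xi|\big)\,|\xi|^{p-2}\qquad\mbox{for }|\zeta|\le|\xi|/2 .
\end{equation}
In that case \eqref{adm} and \eqref{plain} are equivalent, so $\alpha_a$ is exactly the threshold for $C^{1,\gamma}$ estimates for \eqref{frozen}. Thus none of the four numbers in \eqref{new} can be increased in general. We make no claim at the endpoint $\alpha=\alpha_a$.

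The gain over \eqref{old} is for $p>2$. For $p<2$ the theorem extends \eqref{old} to all $p>1$, and closely related continuity estimates in that range are due to Dong and Zhu \cite{DZ}.

We deduce Theorem \ref{main} from a finer estimate with two exponents. The exponent $\theta$ governs the critical set and does not depend on $\sigma$. The exponent $\beta$ governs the regular set.

\begin{thm}\label{fine}
In the setting of Theorem \ref{main}, let
\begin{equation}\label{exps}
0<\theta\le\frac{\tau}{p-1},\qquad\theta<\alpha_a,\qquad 0<\beta\le\min\{\sigma,\tau\},
\end{equation}
and assume that either $\beta<\alpha_a$ or \eqref{UC} holds. If $\|\nabla u\|_{L^p(\Omega)}\le1$ and $\|f\|_{L^q(\Omega)}\le1$, then $u\in C^1(\Omega)$, $\sup_K|\nabla u|\le C$, and for distinct $x,y\in K$,
\begin{equation}\label{fineest}
|\nabla u(x)-\nabla u(y)|\le C|x-y|^\beta\big(|\nabla u(x)|+|x-y|^\theta\big)^{1-\frac\beta\theta}.
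\end{equation}
The constant depends only on $n,p,q,\sigma,\lambda,\Lambda,L,\theta,\beta,\operatorname{dist}(K,\partial\Omega)$, on the admissible pairs used, and on $\varpi$ if \eqref{UC} is used.
\end{thm}

The field in \eqref{model} satisfies \eqref{UC}, and a linear change of variables turns its frozen equations into the $p$-Laplace equation. So in this case $\alpha_a=\alpha_*(n,p)$, the supremum of those $\gamma<1$ for which $p$-harmonic functions satisfy \eqref{plain}. For this equation the boundary imposes no further restriction.

\begin{thm}\label{global}
Let $1<p<\infty$, let $\Omega$ be of class $C^{1,\sigma}$ and let $g\in C^{1,\sigma}(\overline\Omega)$. If $u\in g+W^{1,p}_0(\Omega)$ solves \eqref{model} under \eqref{rhs}, then for $\alpha=\min\{\alpha_*(n,p)^-,\widehat\alpha\}$,
$$
\|u\|_{C^{1,\alpha}(\overline\Omega)}\le C\Big(\|g\|_{C^{1,\sigma}(\overline\Omega)}+\|f\|_{L^q(\Omega)}^{\frac1{p-1}}\Big),
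$$
where $C$ depends only on $n,p,q,\sigma,\alpha,\Omega$, the ellipticity of $A$ and $\|A\|_{C^{0,\sigma}}$.
\end{thm}

Known estimates for $p$-harmonic functions $h$ make the exponent explicit. For $p>2$ and every $n\ge2$, Lee and Oh \cite[Theorem 1.2]{LO} prove that $[\nabla h]_{C^{0,\gamma}(B_{1/2})}\le C\|h\|_{L^\infty(B_1)}$ for some $\gamma>1/(p-1)$, so that $\alpha_*>1/(p-1)$. Their proof is computer assisted, and the planar case is due to Ara\'ujo, Teixeira and Urbano \cite{ATU}. Clearly $\alpha_*=1$ for $p=2$. For $p<2$ one has $\alpha_*=1$ if $n=2$, by \cite[Theorem 2.3]{BDW}, and if $n=3$, $p\ge4/3$ or $n=4$, $p\ge200/101$, by \cite[Theorem 1.2]{BDN}. We use these results only in the next statement.

\begin{cor}[Optimal regularity for the $p$-Laplacian with coefficients]\label{cor}
Let $p\ge2$ and $n\ge2$, or let $(n,p)$ lie in one of the singular ranges just listed. Then weak solutions of \eqref{model} under \eqref{rhs} are locally $C^{1,\widehat\alpha}$, and they belong to $C^{1,\widehat\alpha}(\overline\Omega)$ under the assumptions of Theorem \ref{global}. This exponent is optimal. If $p\ge2$, the flux $|\nabla u|^{p-2}\nabla u$ is moreover locally H\"older continuous with exponent $\min\{\sigma,1-n/q\}$.
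\end{cor}

For $A=I$ and $p>2$ the interior gradient estimate is \cite[Theorem 1.3]{LO}. For $p>2$ and bounded sources, the corollary and our first example show that $C^{1,\frac1{p-1}}$ regularity holds for all $\sigma$-H\"older coefficients if and only if $\sigma\ge1/(p-1)$. Formula \eqref{old} does not reach this exponent for any $\sigma<1$.

One would like to have Corollary \ref{cor} for all $p<2$ in all dimensions, and we have not been able to prove this. By Theorem \ref{main}, the corresponding estimate holds for all $\sigma$ and $q$ if and only if $\alpha_*(n,p)=1$. This statement about $p$-harmonic functions is closely related to \cite[Conjecture 1.1(a)]{BDN}.

The proofs keep the division into large and small radii used in \cite{ALS,ATU,AZ}. The fact that only the smallness of the oscillation of the coefficients matters at critical points is from \cite{Te}. Both regimes are treated here by one improvement of flatness lemma. Flatness is measured by the shifted functions of Diening and Ettwein \cite{DE}, so that the coefficients only have to be small compared with the \emph{relative} oscillation of the gradient. A linear dependence on the coefficients away from critical points is also exploited in \cite{KM2}. For a boundary result of a similar type in nondivergence form, see \cite{AS}.

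The source enters only through the least constant $[f]$ such that
\begin{equation}\label{fnorm}
|\langle f,\phi\rangle|\le[f]\,r^\tau\int_\Omega|\nabla\phi|\qquad\mbox{for all }\phi\in C_c^\infty(\Omega\cap B_r(x)),\ x\in\mathbb R^n,\ r>0 .
\end{equation}
The H\"older and Sobolev inequalities give $[f]\le C\|f\|_{L^q(\Omega)}$. All our results therefore hold for any distribution with $[f]<\infty$, for instance for $f=\dv F$ with $F\in C^{0,\tau}$. Related results for Morrey data are in \cite{DTU}.

\subsection*{Notations}
We write $B_r=B_r(0)$ and $B_r^+(x)=B_r(x)\cap\{x_n>0\}$. The \emph{flat part} of a half-ball is the portion of its boundary in $\{x_n=0\}$, and $\fint$ denotes an average. A constant is \emph{universal} if it depends only on $n,p,\lambda,\Lambda$, the exponents under discussion, the admissible pairs and $\varpi$. In particular it does not depend on $L$. We write $X\simeq Y$ if $X/Y$ is bounded above and below by positive universal constants.

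\subsection*{Organization of the paper}
Sections \ref{seclarge} and \ref{secsmall} treat large and small radii. Section \ref{secproof} contains the proofs of the three theorems and of the corollary. The facts about constant coefficients that we need are proved in the Appendix, Section \ref{secapp}.

\section{Growth estimates for large radii}\label{seclarge}

Set $V(\xi)=|\xi|^{\frac{p-2}2}\xi$ and $\varphi_t(s)=(t+s)^{p-2}s^2$. We use the standard inequalities (see \cite{DE})
\begin{equation}\label{V}
\begin{gathered}
|V(P)-V(Q)|^2\simeq(|P|+|Q|)^{p-2}|P-Q|^2\simeq\varphi_{|Q|}(|P-Q|),\\
\langle a(x,P)-a(x,Q),P-Q\rangle\ge c\,|V(P)-V(Q)|^2,\\
|a(x,P)-a(x,Q)|\le C(|P|+|Q|)^{p-2}|P-Q| .
\end{gathered}
\end{equation}
Given $\xi\in\mathbb R^n$ and $E>0$, we say that $u$ is \emph{$(\xi,E)$-flat} in a set $D$ if
$$
\fint_D|V(\nabla u)-V(\xi)|^2\le\varphi_{|\xi|}(E).
$$
Since $p>1$, the function $s\mapsto\varphi_t(s)/s$ is nondecreasing. Considering $s\le E$ and $s>E$ separately, we find
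$$
s\le E+E\,\frac{\varphi_t(s)}{\varphi_t(E)},\qquad \frac{\varphi_t(s)}s\le\frac{\varphi_t(E)+\varphi_t(s)}E .
$$
By the first inequality, a function that is $(\xi,E)$-flat in $D$ satisfies
\begin{equation}\label{L1}
\fint_D|\nabla u-\xi|\le CE .
\end{equation}
If $|\xi|+E=1$, then $\varphi_{|\xi|}(E)=E^2$, and the two inequalities together give
\begin{equation}\label{young}
|P-\xi|+|a(x,P)-a(x,\xi)|\le C\Big(E+\frac{|V(P)-V(\xi)|^2}E\Big)\qquad\mbox{for all }P\in\mathbb R^n .
\end{equation}

For $r,M>0$, the function $u(x_0+rx)/(rM)$ solves an equation of the form \eqref{eq} with field $M^{1-p}a(x_0+rx,M\xi)$. This scaling preserves $\lambda$, $\Lambda$, $\varpi$ and the admissible pairs. It acts on the other quantities by
\begin{equation}\label{scale}
L\mapsto r^\sigma L,\qquad[f]\mapsto r^\tau M^{1-p}[f],\qquad(\xi,E)\mapsto(\xi/M,E/M).
\end{equation}

In this section and the next, $\theta$ and $\beta$ are as in Theorem \ref{fine}, and $C_1\ge1$ is the constant of Lemma \ref{sup}. The following proposition says that the gradient decays at the rate $\theta$ until it becomes nearly constant relative to its size.

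\begin{prop}\label{large}
There are universal constants $\varepsilon>0$, $N\ge4C_1$ and $\rho\in(0,1/4)$, with $\rho^\theta,\rho^\beta\le1/2$, for which the following holds. Let $u$ solve \eqref{eq}, let $B_1(x_0)\subset\Omega$, and assume
\begin{equation}\label{normal}
\fint_{B_1(x_0)}|\nabla u|^p\le1,\qquad L\le\varepsilon,\qquad[f]\le\varepsilon .
\end{equation}
Put $r_k=\rho^k$. Then there are $m\in\{1,2,\dots,\infty\}$ and vectors $\xi_k$, for integers $0\le k\le m$, such that $\xi_0=0$ and, with $E_k=r_k^\theta$:
\begin{itemize}
\item[(a)] $u$ is $(\xi_k,E_k)$-flat in $B_{r_k}(x_0)$;
\item[(b)] $|\xi_k|\le NE_k$ and $|\xi_{k+1}-\xi_k|\le C_1E_k$ for $k<m$;
\item[(c)] if $m<\infty$, then $NE_m<|\xi_m|\le N_1E_m$, where $N_1=(N+C_1)\rho^{-\theta}$.
\end{itemize}
\end{prop}

We begin by comparing $u$ with a solution of the frozen equation. The half-ball and the function $\psi$ in the next lemma are needed only for Theorem \ref{global}.

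\begin{lem}\label{comp}
Let $D$ be $B_1$ or $B_1^+$, and let $|\xi|+E=1$. Suppose that $u$ solves \eqref{eq} and is $(\xi,E)$-flat in $D$, that $\psi$ is Lipschitz, and that
$$
L\le\delta E,\qquad[f]\le\delta E,\qquad\|\nabla\psi\|_{L^\infty(D)}\le\delta E .
$$
Let $h\in u-\psi+W_0^{1,p}(D)$ be the solution of $\dv a(0,\nabla h)=0$. If $\delta$ is below a universal constant, then
$$
\fint_D|V(\nabla u)-V(\nabla h)|^2\le C\delta E^2,\qquad\fint_D|V(\nabla h)-V(\xi)|^2\le4E^2 .
$$
\end{lem}

\begin{proof}
The function $h$ exists by the theory of monotone operators. Write $a_0=a(0,\cdot)$, $\phi=u-\psi-h$ and $X=\fint_D|V(\nabla u)-V(\nabla h)|^2$. Testing both equations with $\phi$ and using \eqref{V}, we get
\begin{align*}
cX&\le\int_D\langle a_0(\nabla u)-a_0(\nabla h),\nabla u-\nabla h\rangle\\
&=\langle f,\phi\rangle+\int_D\langle a_0(\nabla u)-a_0(\nabla h),\nabla\psi\rangle
+\int_D\langle a_0(\nabla u)-a(x,\nabla u),\nabla\phi\rangle\\
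&=:I_1+I_2+I_3 .
\end{align*}
We have $\fint_D|V(\nabla h)-V(\xi)|^2\le2X+2E^2$. Hence \eqref{young}, applied to $P=\nabla u$ and to $P=\nabla h$, gives
$$
\fint_D\big(|\nabla u-\nabla h|+|a_0(\nabla u)-a_0(\nabla h)|\big)\le C\Big(E+\frac XE\Big).
$$
By density \eqref{fnorm} applies to $\phi$, and therefore $|I_1|+|I_2|\le C\delta(E^2+X)$.

To estimate $I_3$, note that \eqref{V} implies
\begin{align*}
|P|^{p-1}|P-Q|&\le C(|P|+|Q|)^{\frac p2}|V(P)-V(Q)|\\
&\le C|V(P)||V(P)-V(Q)|+C|V(P)-V(Q)|^2 .
\end{align*}
Since $\fint_D|\nabla u|^p=\fint_D|V(\nabla u)|^2\le4$ and $E\le1$, it follows that
$$
|I_3|\le\delta E\int_D|\nabla u|^{p-1}\big(|\nabla u-\nabla h|+\delta E\big)\le C\delta E\big(\sqrt X+X+E\big)\le C\delta(E^2+X).
$$
Thus $X\le C\delta(E^2+X)$. For small $\delta$ we absorb the last term and obtain $X\le C\delta E^2\le E^2$, which proves both assertions.
\end{proof}

\begin{lem}\label{step}
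Let $0<\mu<\alpha_a$. For every sufficiently small $\rho>0$ there is $\delta>0$, depending only on $\rho$ and universal quantities, with the following property. Suppose that $u$ solves \eqref{eq} and is $(\xi,E)$-flat in $B_r(x_0)$, and that
\begin{equation}\label{small}
r^\sigma L\le\delta\,\frac{E}{|\xi|+E},\qquad r^\tau[f]\le\delta\,E\,(|\xi|+E)^{p-2}.
\end{equation}
Then $u$ is $(\tilde\xi,\rho^\mu E)$-flat in $B_{\rho r}(x_0)$ for some $\tilde\xi$ with $|\tilde\xi-\xi|\le C_1E$.

If \eqref{UC} holds, the same is true for every $\mu\in(0,1)$ under the additional assumption $E\le\eta|\xi|$, where $\eta>0$ is universal.
\end{lem}

\begin{proof}
By \eqref{scale} with $M=|\xi|+E$, we may assume that $B_r(x_0)=B_1$ and $|\xi|+E=1$. Then \eqref{small} reads $L\le\delta E$ and $[f]\le\delta E$. Let $h$ be given by Lemma \ref{comp} with $\psi=0$, and put $\tilde\xi=\nabla h(0)$ and $\tilde E=\rho^\mu E$. Lemma \ref{sup} gives $|\nabla h-\xi|\le C_1E$ in $B_{1/2}$. Choosing an admissible $\gamma>\mu$, we obtain for $\rho<1/4$
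\begin{equation}\label{hdecay}
|\tilde\xi-\xi|\le C_1E,\qquad\sup_{B_\rho}|\nabla h-\tilde\xi|\le C_2\rho^\gamma E .
\end{equation}
Under \eqref{UC} we may instead take any $\gamma\in(\mu,1)$. Indeed, if $\eta$ is small, then $E\le\eta|\xi|$ implies $\osc_{B_{1/2}}\nabla h\le2C_1E\le\eta_0|\nabla h(0)|$, and Proposition \ref{compare}(ii) yields \eqref{hdecay}.

Let $\rho$ be so small that $\kappa:=C_2\rho^{\gamma-\mu}\le1$. In $B_\rho$ we then have
$$
|V(\nabla h)-V(\tilde\xi)|^2\le C\varphi_{|\tilde\xi|}(\kappa\tilde E)\le C\kappa\,\varphi_{|\tilde\xi|}(\tilde E).
$$
Moreover, $|\tilde\xi|+\tilde E\le1+C_1$, while
$$
1=|\xi|+E\le|\tilde\xi|+(1+C_1)E\le(1+C_1)\rho^{-\mu}\big(|\tilde\xi|+\tilde E\big).
$$
These two bounds give $E^2\le C(\rho)\varphi_{|\tilde\xi|}(\tilde E)$. By Lemma \ref{comp},
$$
\fint_{B_\rho}|V(\nabla u)-V(\tilde\xi)|^2\le\big(C\rho^{\gamma-\mu}+C(\rho)\rho^{-n}\delta\big)\,\varphi_{|\tilde\xi|}(\tilde E).
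$$
The factor in brackets is at most $1$ if first $\rho$ and then $\delta$ are chosen small.
\end{proof}

\subsection*{Proof of Proposition \ref{large}}
Choose $\rho$ and $\delta$ so that $\rho^\theta,\rho^\beta\le1/2$ and Lemma \ref{step} holds both for $\mu=\theta$ and for $\mu=\beta$. If $\beta\ge\alpha_a$, we use the last assertion of that lemma for $\mu=\beta$. Otherwise we put $\eta=1$. Set
\begin{equation}\label{choice}
N=\max\{4C_1,2/\eta\},\qquad\varepsilon=\frac{\delta}{2N_1}.
\end{equation}
By \eqref{normal}, $u$ is $(0,1)$-flat in $B_1(x_0)$. Suppose that (a) holds at step $k$ and that $|\xi_k|\le NE_k$. Then $E_k\le|\xi_k|+E_k\le N_1E_k$. Since $\theta(p-1)\le\tau$ and $p>1$,
$$
r_k^\sigma L\le\varepsilon\le\delta\frac{E_k}{|\xi_k|+E_k},\qquad
r_k^\tau[f]\le\varepsilon E_k^{p-1}\le\delta E_k(|\xi_k|+E_k)^{p-2}.
$$
Lemma \ref{step} with $\mu=\theta$ produces $\xi_{k+1}$. Let $m$ be the first index with $|\xi_m|>NE_m$, and let $m=\infty$ if there is none. Then (a) and (b) hold. If $m<\infty$, we also have $|\xi_m|\le(N+C_1)E_{m-1}=N_1E_m$. \qed

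\section{Regularity estimates for small radii}\label{secsmall}

Below the radius $r_m$ the approximating slopes stay comparable to $\xi_m$. Both conditions in \eqref{small} are then linear in $E$, and the iteration continues at the rate $\beta$ of the linear theory.

\begin{prop}\label{smallr}
Under the assumptions of Proposition \ref{large}, there is a vector $G(x_0)$ with $|G(x_0)|\le2C_1$ such that, for $0<r\le1$,
\begin{equation}\label{mean}
\fint_{B_r(x_0)}|\nabla u-G(x_0)|\le Cr^\beta\big(|G(x_0)|+r^\theta\big)^{1-\frac\beta\theta},
\end{equation}
with $C$ universal.
\end{prop}

\begin{proof}
Suppose first that $m<\infty$, and define $E_k=E_m(r_k/r_m)^\beta$ for $k\ge m$. We extend the sequence $\xi_k$ by induction so that, for all $k$,
\begin{equation}\label{chain}
u\mbox{ is }(\xi_k,E_k)\mbox{-flat in }B_{r_k}(x_0),\qquad|\xi_{k+1}-\xi_k|\le C_1E_k .
\end{equation}
Assume that $\xi_m,\dots,\xi_k$ have been found. Then $|\xi_k-\xi_m|\le2C_1E_m\le|\xi_m|/2$. By (c) and \eqref{choice},
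$$
E_k\le E_m\le\eta|\xi_k|,\qquad E_m\le|\xi_k|+E_k\le2N_1E_m .
$$
Since $\beta\le\sigma$,
$$
r_k^\sigma L\le\varepsilon\Big(\frac{r_k}{r_m}\Big)^\beta=\varepsilon\frac{E_k}{E_m}\le\delta\frac{E_k}{|\xi_k|+E_k}.
$$
Since $\beta\le\tau$ and $r_m^\tau\le E_m^{p-1}$,
$$
r_k^\tau[f]\le\varepsilon\,r_m^\tau\Big(\frac{r_k}{r_m}\Big)^\beta\le\varepsilon E_kE_m^{p-2}\le\delta E_k(|\xi_k|+E_k)^{p-2}.
$$
Lemma \ref{step} with $\mu=\beta$ now gives $\xi_{k+1}$.

Whether $m$ is finite or not, \eqref{chain} holds for all $k$, and $E_{k+1}\le E_k/2$. Hence $\xi_k$ converges to a vector $G=G(x_0)$, with $|G-\xi_k|\le2C_1E_k$. In particular $|G|\le2C_1$, and \eqref{L1} gives
$$
\fint_{B_{r_k}(x_0)}|\nabla u-G|\le CE_k .
$$
For $k<m$ we have $|G|+r_k^\theta\simeq r_k^\theta$ by (b). For $k\ge m$ we have $|G|+r_k^\theta\simeq r_m^\theta$ by (c). In both cases
$$
E_k\simeq r_k^\beta\big(|G|+r_k^\theta\big)^{1-\frac\beta\theta}.
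$$
This proves \eqref{mean} for $r=r_k$. If $r_{k+1}<r\le r_k$, we enlarge the ball to $B_{r_k}(x_0)$, which costs a universal factor.
\end{proof}

\section{Proof of the main theorems}\label{secproof}

\begin{proof}[Proof of Theorem \ref{fine}]
Choose $R\le\min\{1,\operatorname{dist}(K,\partial\Omega)/2\}$ with $R^\sigma L\le\varepsilon$. Rescale as in \eqref{scale} with radius $R$ and with $M$ large, depending only on $R$ and universal quantities. We may then assume that \eqref{normal} holds at every point of $K$. By \eqref{mean}, $G(x)$ is the limit of the averages of $\nabla u$ over $B_r(x)$ as $r\to0$. Thus $G=\nabla u$ almost everywhere in $K$.

Let $x,y\in K$ with $0<r=|x-y|\le1$. Put $W_x=|G(x)|+r^\theta$ and $W_y=|G(y)|+r^\theta$. The ball of radius $r/2$ centred at $(x+y)/2$ lies in $B_r(x)\cap B_r(y)$. Averaging over it and using \eqref{mean}, we find
\begin{equation}\label{two}
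|G(x)-G(y)|\le Cr^\beta\Big(W_x^{1-\frac\beta\theta}+W_y^{1-\frac\beta\theta}\Big).
\end{equation}
Since $r^\theta\le W_x$, this gives $W_y\le CW_x+CW_y(W_x/W_y)^{\beta/\theta}$. So $W_x/W_y$ is bounded below by a positive universal constant, and by symmetry $W_x\simeq W_y$. Now \eqref{two} is \eqref{fineest} for $G$. For $r>1$ the estimate follows from $|G|\le2C_1$. As $K$ is arbitrary, $\nabla u$ has a continuous representative. Scaling back completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Divide $u$ by $\|\nabla u\|_{L^p}+\|f\|_{L^q}^{1/(p-1)}$, which we may assume to be positive, and apply Theorem \ref{fine} with $\theta=\beta=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Testing with $u-g$ gives
$$\|\nabla u\|_{L^p(\Omega)}\le C\big(\|\nabla g\|_{L^p(\Omega)}+[f]^{1/(p-1)}\big).$$
In view of Theorem \ref{main}, it suffices to estimate $\nabla u$ near a boundary point. After a rotation, flatten the boundary by a map $\Psi(x)=(x',x_n-\chi(x'))$ with $\chi\in C^{1,\sigma}$. This map preserves volume, so the equation keeps the form \eqref{model}, with $A$ replaced by $(D\Psi\,A\,D\Psi^T)\circ\Psi^{-1}\in C^{0,\sigma}$. After the scaling \eqref{scale} we may assume that $u$ solves \eqref{model} in $B_2^+$, that $u=g$ on the flat part, and that
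\begin{equation}\label{bnormal}
L+[f]+\|\nabla g\|_{C^{0,\sigma}(B_2^+)}+\|\nabla u\|_{L^p(B_2^+)}\le\varepsilon_1 ,
\end{equation}
where $\varepsilon_1$ is a small universal constant fixed below.

\smallskip\noindent\emph{Step 1: improvement of flatness in half-balls.}
Let $x_0$ lie on the flat part, and let $u$ be $(\xi,E)$-flat in $B_r^+(x_0)\subset B_2^+$, where $\xi$ has the same first $n-1$ components as $\nabla g(x_0)$. Assume \eqref{small} and
\begin{equation}\label{gsmall}
r^\sigma[\nabla g]_{C^{0,\sigma}}\le\delta E .
\end{equation}
Normalize as in the proof of Lemma \ref{step}, and apply Lemma \ref{comp} with $D=B_1^+$ and $\psi(x)=g(x)-g(0)-\nabla g(0)\cdot x$. Then $h=g(0)+\xi\cdot x$ on the flat part. Lemma \ref{half}, with $\alpha<\gamma<\alpha_*$, gives \eqref{hdecay} in $B_\rho^+$, after enlarging $C_1$ if necessary.

The rest of the proof of Lemma \ref{step} uses only \eqref{hdecay} and Lemma \ref{comp}. So $u$ is $(\tilde\xi,\rho^\alpha E)$-flat in $B_{\rho r}^+(x_0)$, with $|\tilde\xi-\xi|\le C_1E$. Since $\tilde\xi$ is the gradient of $h$ at the centre, it has the same first $n-1$ components as $\xi$. We fix $\rho$ and $\delta$ that work both here and in Lemma \ref{step} with $\mu=\alpha$, and such that $\rho^\alpha\le1/2$.

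\smallskip\noindent\emph{Step 2: the smallness conditions.}
Put $T=(2/\rho)^{n+1}$ and $S=(1+2C_1)(1+T)$. If $\varepsilon_1\le\delta/S$, then \eqref{small} and \eqref{gsmall} hold whenever
\begin{equation}\label{range}
r\le1,\qquad E\ge r^\alpha,\qquad|\xi|+E\le S .
\end{equation}
Indeed, $\alpha\le\widehat\alpha$ gives $r^\sigma\le E$ and
$$
r^\tau\le\min\{E,E^{p-1}\}\le S\,E\,(|\xi|+E)^{p-2}.
$$

\smallskip\noindent\emph{Step 3: iteration.}
Let $x_0$ be on the flat part, with $|x_0|<1$. If $\varepsilon_1$ is small, \eqref{bnormal} shows that $u$ is $(\nabla g(x_0),1)$-flat in $B_1^+(x_0)$. By Steps 1 and 2 and induction, $u$ is $(\xi_k,r_k^\alpha)$-flat in $B_{r_k}^+(x_0)$ for every $k$, where $r_k=\rho^k$ and $|\xi_k|\le1+2C_1$.

Now let $x=(x',d)\in B_{1/4}^+$ and $x_0=(x',0)$, and choose $k$ with $r_{k+1}<2d\le r_k$. Then $B_d(x)\subset B_{r_k}^+(x_0)$. Because $\varphi_t(s)/s$ is nondecreasing,
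$$
\fint_{B_d(x)}|V(\nabla u)-V(\xi_k)|^2\le(2/\rho)^n\varphi_{|\xi_k|}(r_k^\alpha)\le\varphi_{|\xi_k|}(Td^\alpha).
$$
Starting from this ball, we iterate Lemma \ref{step} with $r=d\rho^j$ and $E=Tr^\alpha$. The slopes move by at most $2C_1T$ in total, so \eqref{range} holds at every step. By \eqref{L1} we conclude that
$$
\inf_{\xi\in\mathbb R^n}\fint_{B_r^+(x)}|\nabla u-\xi|\le Cr^\alpha\qquad\mbox{for }x\in B_{1/4}^+,\ 0<r\le1/4 .
$$
Here we use the interior iteration if $r\le d$, and the inclusion $B_r^+(x)\subset B_{2r}^+(x_0)$ if $r>d$. Campanato's theorem and \eqref{bnormal} bound $\nabla u$ in $C^{0,\alpha}(\overline{B_{1/8}^+})$. We return to the original variables and cover $\partial\Omega$ by finitely many such neighbourhoods. The bound for $u$ itself follows from the gradient bound and the boundary condition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In each of the stated cases $\widehat\alpha<\alpha_*$, so Theorems \ref{main} and \ref{global} apply with $\alpha=\widehat\alpha$. The three examples in the Introduction give optimality.

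For the flux, let $p\ge2$ and apply Theorem \ref{fine} with $\beta=\min\{\sigma,\tau\}$ and $\theta=\beta/(p-1)<\alpha_*$. With $W=|\nabla u(x)|+|x-y|^\theta$ we get
$$|\nabla u(x)-\nabla u(y)|\le C|x-y|^\beta W^{2-p}\le CW .$$
By \eqref{V}, the values of the flux at $x$ and $y$ differ by at most
$$CW^{p-2}|\nabla u(x)-\nabla u(y)|\le C|x-y|^\beta .$$
This completes the proof.
\end{proof}

\section{Appendix: Estimates for equations with constant coefficients}\label{secapp}

In this section $a=a(\xi)$ satisfies \eqref{struct} and $h$ is a weak solution of $\dv a(\nabla h)=0$. By \cite{DB,To} and scaling, there are $\alpha_0\in(0,1)$ and $C$, depending only on $n,p,\lambda,\Lambda$, such that
\begin{equation}\label{classical}
\|\nabla h\|_{C^{0,\alpha_0}(B_{3/4})}\le C\|\nabla h\|_{L^p(B_1)} .
\end{equation}
In the open set where $\nabla h\ne0$, difference quotients show that each $v=\partial_ih-\mathrm{const}$ belongs to $W^{1,2}_{loc}$ and solves
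\begin{equation}\label{lin}
\dv\big(\partial_\xi a(\nabla h)\nabla v\big)=0 .
\end{equation}

\begin{lem}\label{sup}
There is $C_1=C_1(n,p,\lambda,\Lambda)\ge1$ with the following property. If $h$ is a solution in $B_1$, $|\xi|+E=1$ and $\fint_{B_1}|V(\nabla h)-V(\xi)|^2\le4E^2$, then $|\nabla h-\xi|\le C_1E$ in $B_{1/2}$.
\end{lem}

\begin{proof}
The right-hand side of \eqref{classical} is bounded by a constant, and $\fint_{B_1}|\nabla h-\xi|\le CE$ by \eqref{young}. Hence there is $E_0\in(0,1/4)$, depending only on $n,p,\lambda,\Lambda$, such that $E\le E_0$ implies $|\nabla h-\xi|\le1/4$ in $B_{3/4}$. In that case \eqref{lin} is uniformly elliptic in $B_{3/4}$, and the local maximum principle for $v=\partial_ih-\xi_i$ gives
$$
\sup_{B_{1/2}}|\nabla h-\xi|\le C\fint_{B_{3/4}}|\nabla h-\xi|\le CE .
$$
If $E>E_0$, the claim follows directly from \eqref{classical}.
\end{proof}

The next result relates the two forms \eqref{adm} and \eqref{plain} of the interior estimate.

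\begin{prop}\label{compare}
Let $0<\gamma<1$.
\begin{itemize}
\item[(i)] Suppose that \eqref{plain} holds uniformly for all $x$-independent fields with constants $\lambda,\Lambda'$, where $\Lambda'>\Lambda$. Then \eqref{adm} holds uniformly for all such fields with constants $\lambda,\Lambda$.
\item[(ii)] Suppose that $a$ satisfies \eqref{UC}. There are $\eta_0>0$ and $C_0$, depending only on $n,p,\lambda,\Lambda,\gamma,\varpi$, such that \eqref{adm} holds whenever $\osc_{B_R}\nabla h\le\eta_0|\nabla h(0)|$. In particular, \eqref{plain} for this field implies \eqref{adm}.
\end{itemize}
Conversely, \eqref{adm} always implies \eqref{plain}.
\end{prop}

\begin{proof}
The last assertion is clear. For the others, let $R=1$, $\xi_0=\nabla h(0)$ and $E=\osc_{B_1}\nabla h>0$. Given $\eta_0>0$, the inequality $E>\eta_0|\xi_0|$ implies $\sup_{B_1}|\nabla h|\le(1+1/\eta_0)E$, and then \eqref{plain} gives \eqref{adm}. After scaling, it remains to treat the case $|\xi_0|=1$, $E\le\eta_0$, for an $\eta_0$ of our choice.

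(i) We magnify the field near $\xi_0$. Given $s\in(0,1/2)$, a logarithmic cutoff provides $\eta_0=\eta_0(s)>0$ and $\chi\in C_c^\infty(B_s)$ such that $0\le\chi\le1$, $\chi=1$ in $\overline B_{\eta_0}$ and $|\zeta||\nabla\chi(\zeta)|\le s$. Let $t=E/\eta_0\le1$, and define
$$
b(\xi_0+\zeta)=\chi(\zeta)\Big(a(\xi_0)+\frac{a(\xi_0+t\zeta)-a(\xi_0)}t\Big)+(1-\chi(\zeta))\,a(\xi_0+\zeta).
$$
Then $b=a$ outside $B_s(\xi_0)$. For $|\zeta|\le s$ we have $|b(\xi_0+\zeta)-a(\xi_0)|\le Cs$ and
$$
\big|\partial_\xi b(\xi_0+\zeta)-\chi\,\partial_\xi a(\xi_0+t\zeta)-(1-\chi)\,\partial_\xi a(\xi_0+\zeta)\big|\le C|\zeta||\nabla\chi|\le Cs .
$$
Both matrices $\partial_\xi a$ here have norm at most $\Lambda-|a(\xi_0)|+Cs$ and ellipticity at least $\lambda-Cs$. So $b$ satisfies \eqref{struct} with constants $\lambda-Cs$ and $\Lambda+Cs$. If $s$ is small, depending only on $n,p,\lambda,\Lambda,\Lambda'$, a multiple of $b$ satisfies \eqref{struct} with constants $\lambda,\Lambda'$.

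The function $k=\xi_0\cdot x+(h-\xi_0\cdot x)/t$ satisfies $|\nabla k-\xi_0|\le\eta_0$, and hence $\dv b(\nabla k)=0$. Applying \eqref{plain} to $k$ gives
$$\osc_{B_r}\nabla h=t\osc_{B_r}\nabla k\le Ct\,r^\gamma=C\eta_0^{-1}r^\gamma E .$$

(ii) The coefficients of \eqref{lin} differ by at most $\varpi(\eta_0)$ from the constant elliptic matrix $\partial_\xi a(\xi_0)$. When this difference is small in terms of $n,\lambda,\Lambda,\gamma$, solutions satisfy $[v]_{C^{0,\gamma}(B_{1/2})}\le C\|v\|_{L^2(B_1)}$. This is the classical perturbation estimate for linear equations, see \cite[Chapter 3]{HL}. Apply it to $v=\partial_ih-\partial_ih(0)$.
\end{proof}

We finish with the half-ball. An odd reflection is available only when the boundary data are constant. Affine data are handled by separating the scales where the gradient at the centre is negligible from those where it is not.

\begin{lem}\label{half}
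Let $a(\xi)=\langle A\xi,\xi\rangle^{\frac{p-2}2}A\xi$ with $A$ constant, let $0<\gamma<\alpha_*(n,p)$ and let $|\xi|+E=1$. Let $h\in W^{1,p}(B_1^+)$ be a solution such that $h-\xi\cdot x$ is constant on the flat part and $\fint_{B_1^+}|V(\nabla h)-V(\xi)|^2\le4E^2$. Then
$$
|\nabla h(0)-\xi|\le CE,\qquad\sup_{B_r^+}|\nabla h-\nabla h(0)|\le Cr^\gamma E\quad\mbox{for }0<r\le1/4,
$$
where $C$ depends only on $n,p,\gamma$ and the ellipticity of $A$.
\end{lem}

\begin{proof}
We use two standard facts. The first is the local form of Lieberman's boundary estimate \cite{Li}, see also \cite{An}. If a solution in $B_1^+$ equals an affine function $\ell(x')$ on the flat part, then, after decreasing $\alpha_0$,
\begin{equation}\label{lieb}
\|\nabla h\|_{C^{0,\alpha_0}(\overline{B_{3/4}^+})}\le C\big(\|\nabla h\|_{L^p(B_1^+)}+|\nabla\ell|\big).
\end{equation}
For the second, suppose that $P\neq0$, that $h-P\cdot x$ is constant on the flat part, and that $|\nabla h-P|\le|P|/2$ and $r^{\alpha_0}[\nabla h]_{C^{0,\alpha_0}}\le C|P|$ in $B_r^+$. Then $v=h-h(0)-P\cdot x$ is smooth in $B_r^+$, vanishes on the flat part, and solves
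$$\operatorname{tr}\big(|P|^{2-p}\partial_\xi a(\nabla h)D^2v\big)=0 .$$
This equation is uniformly elliptic with H\"older coefficients. The boundary Schauder estimate, the local maximum principle \cite[Lemma 6.18, Corollary 6.7, Theorem 9.26]{GT} and the Poincar\'e inequality give
\begin{equation}\label{schauder}
\sup_{B_{r/2}^+}\big(|\nabla h-P|+r|D^2h|\big)\le C\fint_{B_r^+}|\nabla h-P| .
\end{equation}

As in Lemma \ref{sup}, estimates \eqref{young} and \eqref{lieb} provide $E_0\in(0,1/4)$ such that $E\le E_0$ implies $|\nabla h-\xi|\le1/4$ in $B_{3/4}^+$. In that case \eqref{schauder} with $P=\xi$ and $r=3/4$ proves the lemma.

Suppose now that $E>E_0$. The first assertion follows from \eqref{lieb}, and it is enough to show that
\begin{equation}\label{goal}
\sup_{B_r^+}|\nabla h-\nabla h(0)|\le Cr^\gamma .
\end{equation}
Let $M(r)=\sup_{B_r^+}|\nabla h|$. We claim that there are $s\in(0,1/2)$ and $\eta_1>0$, depending only on $n,p,\gamma$ and the ellipticity of $A$, such that for $r\le1/2$,
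\begin{equation}\label{alt}
|\nabla h(0)|\le\eta_1M(r)\quad\Longrightarrow\quad M(sr)\le s^\gamma M(r).
\end{equation}

To choose $s$, consider a solution $k$ in $B_{3/4}^+$ which vanishes on the flat part and satisfies $|\nabla k|\le1$ and $\nabla k(0)=0$. Take an orthogonal matrix $Q$ such that $A^{1/2}Q$ preserves the upper half-space. The odd extension of $k(A^{1/2}Qy)$ is $p$-harmonic in a ball of fixed radius. Hence $\sup_{B_s^+}|\nabla k|\le Cs^{\gamma'}$ for a fixed $\gamma'\in(\gamma,\alpha_*)$. We fix $s$ so that $Cs^{\gamma'}\le s^\gamma/2$.

If \eqref{alt} failed for every $\eta_1$, rescaling would give matrices $A_j$ with the same ellipticity bounds and solutions $h_j$ in $B_1^+$, equal to $\nabla h_j(0)\cdot x$ on the flat part, such that
$$
\sup_{B_1^+}|\nabla h_j|=1,\qquad\nabla h_j(0)\to0,\qquad\sup_{B_s^+}|\nabla h_j|>s^\gamma .
$$
Along a subsequence $A_j$ converges and, by \eqref{lieb}, $h_j$ converges in $C^1(\overline{B_{3/4}^+})$. The limit is a function $k$ as above with $\sup_{B_s^+}|\nabla k|\ge s^\gamma$. This contradiction proves \eqref{alt}.

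Put $t_j=s^j/2$, and let $J\le\infty$ be the first index with $|\nabla h(0)|>\eta_1M(t_J)$. By \eqref{lieb} and \eqref{alt}, $M(t_j)\le Ct_j^\gamma$ for all integers $j\le J$. This proves \eqref{goal} if $J=\infty$. If $J<\infty$, it proves \eqref{goal} for $r\ge ct_J$, for any fixed $c>0$. In that case the rescaled form of \eqref{lieb} gives
$$
t_J^{\alpha_0}[\nabla h]_{C^{0,\alpha_0}(B_{3t_J/4}^+)}\le CM(t_J)\le C\eta_1^{-1}|\nabla h(0)| .
$$
So for a small fixed $c$ we can apply \eqref{schauder} in $B_{2ct_J}^+$ with $P=\nabla h(0)$. For $r\le ct_J$ it yields
$$
\sup_{B_r^+}|\nabla h-\nabla h(0)|\le C\,\frac r{t_J}\,M(t_J)\le Cr^\gamma ,
$$
which completes the proof of \eqref{goal}.
\end{proof}

\end{document}
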